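\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\Fi}{\mathcal{F}^{-1}}
\newcommand{\GL}{\mathrm{GL}(d,\R)}
\DeclareMathOperator{\supp}{supp}

\title[Coorbit compatible dilations]{A Short Proof of the Characterization of Coorbit Compatible Dilations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
F\"uhr and Raisi-Tousi characterized the matrices $A$ that preserve the wavelet coorbit spaces of an admissible dilation group $H$ by a quasi-isometry property. We give a short, self-contained proof of their theorem, for all exponents $0<p,q\le\infty$. It passes through a single condition: $A^{-T}$ preserves the open dual orbit, and the elements of the double coset $HAH$ that fix a given point of the orbit form a relatively compact set.

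We then use this condition to recover the compatible dilations of shearlet dilation groups. Two examples show that the restrictions we make explicit, on weights and on word metrics, are needed for the theorem to hold.
\end{abstract}

\maketitle

\section{Introduction}

Coorbit theory \cite{FeGr} assigns a scale of smoothness spaces to each admissible matrix group $H$, by measuring the size of wavelet coefficients. These spaces are invariant under dilation by elements of $H$, and F\"uhr and Voigtlaender \cite[Section 9]{FV} asked which other matrices have this property. The main result of F\"uhr and Raisi-Tousi \cite[Theorem 2.28]{FR} answers the question. A matrix $A$ preserves the whole scale exactly when $A^{-T}$ preserves the open dual orbit and induces a quasi-isometry of $H$. Their theorem also expresses this property through the conjugate group $AHA^{-1}$, and through decomposition spaces in the sense of \cite{FeGb}.

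The proof in \cite{FR} combines several substantial results. Coorbit spaces are identified with decomposition spaces by \cite{FV,VoPhD}. Voigtlaender's rigidity theorems \cite{Vo}, one for the covered sets and one for the coverings, reduce the comparison of spaces to weak equivalence of coverings. Two theorems of F\"uhr and Koch \cite{FK} then lead from weak equivalence to chain metrics, and from chain metrics to word metrics. In addition, two atomic decomposition theorems are used to extend estimates beyond test functions. The later extension of the comparison theory to reducible representations \cite{FVV} also relies on \cite{Vo} and on chain metrics.

In this paper we prove the theorem from the definitions. The central object is the set
\[
K_A=\{k\in HAH : k^{-T}\xi=\xi\},
\]
where $\xi$ lies in the open dual orbit. For $A=I_d$ this is the stabilizer of $\xi$, which is compact because $H$ is admissible. We show that $A$ is compatible exactly when it preserves the orbit and $K_A$ is relatively compact. Necessity follows from Plancherel's theorem, by comparing $N$ with $\sqrt N$ for a sum of $N$ bump functions. Sufficiency follows from one Fourier series expansion, which also yields the required identification of coorbit and decomposition space norms. The quasi-isometry property holds because the induced map on $H$ differs from left multiplication by $A$ only by a factor in $K_A^{-1}$. No rigidity theorem, chain metric or atomic decomposition is used.

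The individual techniques have precedents. Testing on sums of bump functions is Voigtlaender's method \cite[Section 6]{Vo}. He treats all exponents, with the help of Khintchine's inequality, whereas the present problem only requires the elementary case $(p,q)=(2,1)$. The multiplier estimates for bandlimited functions are classical \cite[Section 1.5]{Tr}, and the use of Fourier series is in the spirit of \cite{FJ}. Chains of covering sets go back to \cite{FeGb}, and their combination with connectedness appears in \cite{Vo,FK}. Boundedness of a family of matrix products also underlies the classification of anisotropic Besov spaces \cite{CF}. To our knowledge, the criterion in terms of $K_A$, and the resulting proof, are new.

Two points in the wording of \cite{FR} need adjustment, since the theorem is false if they are read literally. The neighborhood defining the word metric must be relatively compact, as it is in \cite{FK}. Also, the definition of compatibility with a covering cannot range over all moderate weights. It must be limited to those that are invariant under the matrix, which include the constant weights used in the proofs of \cite{FR}. Section~\ref{sect:examples} gives counterexamples for both points, and shows that the restriction on weights is the weakest possible.

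\subsection{Overview of the paper}

Section~\ref{sect:defs} fixes the definitions, and proves the multiplier estimate and the identification of norms. Section~\ref{sect:main} proves the characterization, Theorem~\ref{thm:main}. Section~\ref{sect:examples} treats shearlet dilation groups and the two counterexamples.

\section{Decomposition and coorbit spaces: Definitions and basic estimates}\label{sect:defs}

We use the Fourier transform $\widehat f(\zeta)=\int f(x)e^{-2\pi i\langle x,\zeta\rangle}\,dx$, and write $\check F=\Fi F$. For $g\in\GL$, $F\in L^2(\R^d)$ and $0<p\le\infty$, let
\[
g\cdot\zeta=g^{-T}\zeta,\qquad F_g=F\circ g^T,\qquad [F]_p=\|\check F\|_{L^p}.
\]
Then $(F_h)_g=F_{gh}$ and $\supp F_g=g\cdot\supp F$, and
\begin{equation}\label{eqn:scaling}
[F_g]_p=|\det g|^{1/p-1}[F]_p,\qquad (f\circ g^{-1})^\wedge=|\det g|\,(\widehat f\,)_g .
\end{equation}
Throughout, $r=\min(1,p)$, so that $\|\cdot\|_{L^p}^r$ is subadditive. The symbols $\lesssim$ and $\asymp$ denote one-sided and two-sided inequalities up to constant factors, between quantities in $[0,\infty]$. A subset of $C_c^\infty(\R^d)$ is \emph{bounded} if its elements are supported in a common compact set and each derivative is uniformly bounded.

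\subsection{Admissible groups and their coverings}

A closed subgroup $H\le\GL$ is \emph{admissible} if it has an open orbit $\calO=H\cdot\xi$ of full measure, with compact stabilizer $H_\xi$. This is the standard reformulation of irreducibility and square-integrability of the quasi-regular representation \cite{Fu10}. We fix such $H$ and $\xi$, a left Haar measure on $H$, and denote the identity component by $H_0$. The orbit map $p_\xi(h)=h\cdot\xi$ induces a homeomorphism $H/H_\xi\to\calO$. Hence it is open, and preimages of compact subsets of $\calO$ are compact.

An \emph{induced covering} is a covering $\calP=(P_i)_{i\in I}$ of $\calO$ by sets $P_i=h_i\cdot Q$. Here $\overline Q$ is a compact subset of $\calO$, and the $h_i\in H$ are such that the sets $h_iV$ are pairwise disjoint for some compact unit neighborhood $V\subset H$. This includes all induced coverings in the sense of \cite{FR}. We write $U$ for the compact set $p_\xi^{-1}(\overline Q)$, so that $p_\xi^{-1}(\overline{P_i})=h_iU$.

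\begin{lemma}\label{lem:count}
Let $\calP$ be an induced covering.
\begin{enumerate}
\item[(i)] If $C\subset H$ is compact, then $\sup_{h\in H}\sharp\{i : h_i\in hC\}<\infty$.
\item[(ii)] If $L\subset\calO$ is compact, there is a compact $C\subset H$ such that $h\in H$ and $\overline{P_i}\cap h\cdot L\ne\emptyset$ imply $h_i\in hC$.
\end{enumerate}
In particular, the family $(\overline{P_i})_{i\in I}$ is locally finite in $\calO$, and has bounded multiplicity.
\end{lemma}

\begin{proof}
In (i), the sets $h_iV$ are disjoint subsets of $hCV$, and we compare Haar measures. In (ii), take $C=p_\xi^{-1}(L)U^{-1}$.
\end{proof}

\subsection{Decomposition space norms}

These norms are defined using functions $\theta_i\in C_c^\infty(\calO)$ that vanish outside $P_i$, sum to $1$ on $\calO$, and satisfy
\begin{equation}\label{eqn:bapu}
\sup_{i\in I}\,[(\theta_i)_{h_i^{-1}}]_r<\infty .
\end{equation}
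By \eqref{eqn:scaling}, this is the usual notion of an $L^p$-BAPU. As in \cite{FR}, coverings are understood to carry such a partition for each $p$. Any choice is allowed below.

At least one such covering exists. Take a maximal family $(h_i)$ for which the $h_iV$ are disjoint, so that $H=\bigcup_ih_iVV^{-1}$. Choose $0\le\gamma\in C_c^\infty(\calO)$ equal to $1$ on $VV^{-1}\cdot\xi$, and put $Q=\{\gamma>0\}$ and $\theta_i=\gamma_{h_i}/\sum_j\gamma_{h_j}$. By Lemma~\ref{lem:count}, the functions $(\theta_i)_{h_i^{-1}}$ form a bounded set, which gives \eqref{eqn:bapu}.

For $0<p,q\le\infty$ and a positive weight $v=(v_i)_{i\in I}$, the quasi-norm of $F\in L^2(\R^d)$ in the decomposition space $\mathcal D(\calP,L^p,\ell^q_v)$ is
\[
\|F\|_{p,q,v}=\bigl\|(v_i[\theta_iF]_p)_{i\in I}\bigr\|_{\ell^q}.
\]
Given $T\in\GL$, we call $v$ \emph{$T$-invariant} if $v_i\asymp v_j$ uniformly over all pairs with $P_i\cap TP_j\ne\emptyset$. The $I_d$-invariant weights are called \emph{moderate}.

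\begin{definition}[cf.\ {\cite[Definition 2.2]{FR}}]\label{defn:SP}
The set $\calS_\calP$ consists of all $T\in\GL$ such that, for all $0<p,q<\infty$ and all moderate, $T$-invariant weights $v$,
\[
\|F\circ T^{-1}\|_{p,q,v}\asymp\|F\|_{p,q,v}\qquad(F\in C_c^\infty(\calO\cap T\calO)).
\]
\end{definition}

For $T=A^{-T}$, the function on the left is $F_A$. The next lemma contains the only multiplier estimates we need.

\begin{lemma}\label{lem:mult}
Let $L\subset\R^d$ be compact, $\calM\subset C_c^\infty(\R^d)$ bounded, and $0<p\le\infty$. Uniformly in $g\in\GL$ and in $F\in L^2(\R^d)$ vanishing outside $g\cdot L$, one has
\begin{enumerate}
\item[(i)] $\bigl\|\sup_{m\in\calM}|\Fi(m_gF)|\bigr\|_{L^p}\lesssim[F]_p$;
\item[(ii)] $[m_gF]_p\lesssim[m]_r[F]_p$ for all $m\in C_c^\infty(\R^d)$ supported in $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
By a change of variables we may assume $g=I_d$. Choose $R$ so that the cube $(-R/2,R/2)^d$ contains $L$ and all supports of elements of $\calM$, and let $\Lambda=R^{-1}\mathbb Z^d$. For $y\in\R^d$, the Fourier series of $m(\zeta)e^{2\pi i\langle y,\zeta\rangle}$ on this cube gives
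\[
m(\zeta)=R^{-d}\sum_{z\in y+\Lambda}\check m(z)e^{-2\pi i\langle z,\zeta\rangle},
\]
with uniform convergence. Since $F$ is integrable and vanishes outside the cube,
\begin{equation}\label{eqn:series}
\Fi(mF)(x)=R^{-d}\sum_{z\in y+\Lambda}\check m(z)\check F(x-z).
\end{equation}
For (i), take $y=0$ and bound $|\check m|$ by the rapidly decreasing function $b=\sup_{m\in\calM}|\check m|$. The $r$-th power of the left-hand side of (i) is then at most $R^{-dr}\sum_{z\in\Lambda}b(z)^r[F]_p^r$. For (ii), equation \eqref{eqn:series} gives $[mF]_p^r\le R^{-dr}\sum_{z\in y+\Lambda}|\check m(z)|^r[F]_p^r$, and we average over $y\in[0,1/R)^d$.
\end{proof}

\subsection{Coorbit space norms}

The group $G=\R^d\rtimes H$ acts on $L^2(\R^d)$ by $\pi(x,h)f=|\det h|^{-1/2}f(h^{-1}(\,\cdot-x))$. Fix a nonzero wavelet $\psi$ with $\widehat\psi\in C_c^\infty(\calO)$. This is the standard class of analyzing wavelets, valid for all exponents \cite{Fu15,VoPhD}. Fix also an open, relatively compact unit neighborhood $\calV\subset G$. For $f\in L^2(\R^d)$, let
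\[
W_\psi f(x,h)=\langle f,\pi(x,h)\psi\rangle,\qquad
Mf(x,h)=\sup_{w\in\calV}|W_\psi f((x,h)w)|.
\]
The coorbit quasi-norm, in the Wiener amalgam form of \cite{Ra} that is used in \cite{FR}, is
\[
\|f\|_{Co(L^{p,q}(\R^d\rtimes H))}=\Bigl(\int_H\|Mf(\cdot,h)\|_{L^p}^q\,\frac{dh}{|\det h|}\Bigr)^{1/q},
\]
with the essential supremum for $q=\infty$.

\begin{definition}[\cite{FK,FR}]
Two admissible groups are \emph{coorbit equivalent} if their coorbit quasi-norms are equivalent on $L^2(\R^d)$ for all $0<p,q\le\infty$. The set $\calS_{Co_H}$ of \emph{coorbit compatible} matrices consists of all $A\in\GL$ such that, for all $0<p,q\le\infty$,
\[
\|f\circ A^{-1}\|_{Co(L^{p,q}(\R^d\rtimes H))}\asymp\|f\|_{Co(L^{p,q}(\R^d\rtimes H))}\qquad(f\in L^2(\R^d)).
\]
\end{definition}

The following identification is due to \cite{FV}, and to \cite{VoPhD} for exponents below $1$. We deduce it from Lemma~\ref{lem:mult}. It also shows that the choice of $\psi$ and $\calV$ is immaterial.

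\begin{lemma}\label{lem:ident}
Let $\calP$ be an induced covering, $0<p,q\le\infty$, and $v_i=|\det h_i|^{1/2-1/q}$. Then $\|f\|_{Co(L^{p,q}(\R^d\rtimes H))}\asymp\|\widehat f\,\|_{p,q,v}$ for $f\in L^2(\R^d)$.
\end{lemma}

\begin{proof}
Let $F=\widehat f$ and $\eta=\overline{\widehat\psi}$. The complex conjugates of the functions $(\pi(w)\psi)^\wedge$, $w\in\calV$, form a bounded set $\calM$. It contains $\eta$, and its elements are supported in a compact set $L\subset\calO$. By Plancherel's theorem,
\[
Mf(x,h)=|\det h|^{1/2}\sup_{m\in\calM}|\Fi(m_hF)(x)|.
\]
So the coorbit quasi-norm is the $L^q(H)$ quasi-norm of $|\det h|^{1/2-1/q}\Phi(h)$, where $\Phi(h)=\|\sup_{m\in\calM}|\Fi(m_hF)|\|_{L^p}$. It suffices to find compact sets $C,Z\subset H$ with
\begin{equation}\label{eqn:local}
\Phi(h)\lesssim\sum_{i}[\theta_iF]_p\,\mathbf 1_{h_iC^{-1}}(h),\qquad
[\theta_iF]_p\lesssim\|\Phi\|_{L^q(h_iZ)}.
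\end{equation}
Indeed, the translates by $h_i$ of a fixed compact set have equal measure, they have bounded overlap by Lemma~\ref{lem:count}(i), and $|\det h|\asymp|\det h_i|$ on the $i$-th translate.

For the first estimate, take $C$ from Lemma~\ref{lem:count}(ii). For $m\in\calM$, we have $m_hF=\sum_{h_i\in hC}m_h\theta_iF$. The number of terms is bounded, and each $\theta_iF$ occurring here vanishes outside $hC\cdot\overline Q$. Now apply Lemma~\ref{lem:mult}(i).

For the second estimate, transitivity provides for each $\zeta\in\overline Q$ some $z\in H$ with $\eta_z(\zeta)\neq0$, and this is an open condition on $(z,\zeta)$. Hence there are finitely many $\chi^s\in C_c^\infty(\calO)$ with sum $1$ on $\overline Q$, and compact sets $Z_s\subset H$ of positive measure, such that $\eta_z$ has no zeros on $\supp\chi^s$ for $z\in Z_s$. The quotients $\chi^s/\eta_z$, $z\in Z_s$, form a bounded set, and
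\[
\theta_i\,(\chi^s)_{h_i}F=\theta_i\,(\chi^s/\eta_z)_{h_i}\,\eta_{h_iz}F .
\]
The function $\eta_{h_iz}F$ vanishes outside $h_iZ_s\cdot L$. Applying Lemma~\ref{lem:mult}(ii) with \eqref{eqn:bapu}, and then Lemma~\ref{lem:mult}(i), we get
\[
[\theta_i(\chi^s)_{h_i}F]_p\lesssim[\eta_{h_iz}F]_p\le\Phi(h_iz)\qquad(z\in Z_s).
\]
Take $L^q$ quasi-norms over $z\in Z_s$ and sum over $s$. This gives \eqref{eqn:local} with $Z=\bigcup_sZ_s$.
\end{proof}

\section{Characterizing coorbit compatible dilations}\label{sect:main}

Fix $A\in\GL$, and recall that $K_A=\{k\in HAH:k\cdot\xi=\xi\}$. All implications will pass through the condition
\begin{equation}\tag{K}\label{eqn:K}
A\cdot\calO=\calO,\quad\text{and }K_A\text{ is relatively compact in }\GL.
\end{equation}
Since $K_{A^{-1}}=K_A^{-1}$, it holds for $A$ if and only if it holds for $A^{-1}$. To verify the second part of \eqref{eqn:K}, it suffices to find a nonempty open set $B$ for which $K_A\cdot B$ and $K_A^{-1}\cdot B$ are bounded. For then, by linearity, $K_A$ and $K_A^{-1}$ are bounded in norm.

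We first show that a single norm equivalence forces \eqref{eqn:K}.

\begin{lemma}\label{lem:nec}
Let $\calP$ be an induced covering, $v_i=|\det h_i|^\alpha$ for some $\alpha\in\R$, and let $\Omega\subset\R^d$ be open and dense. If $\|F_A\|_{2,1,v}\asymp\|F\|_{2,1,v}$ for $F\in C_c^\infty(\Omega)$, then \eqref{eqn:K} holds.
\end{lemma}

\begin{proof}
Write $\|F\|=\|F\|_{2,1,v}=\sum_iv_i\|\theta_iF\|_{L^2}$. Fix an open ball $B$ around $\xi$ with $\overline B\subset\calO$, and let $h\in H$. No constant below depends on $h$. The $\theta_i$ sum to $1$, and they are uniformly bounded by \eqref{eqn:bapu}. Thus Lemma~\ref{lem:count} gives
\begin{equation}\label{eqn:cell}
\|F\|\asymp|\det h|^\alpha\|F\|_{L^2}\qquad\text{if }\supp F\subset h\cdot B.
\end{equation}

Let $E=Ah\cdot B$. The set $E'=E\cap\calO\cap A\cdot\Omega$ is open and dense in $E$. Suppose that $\zeta_1,\dots,\zeta_N\in E'$, and that no $\overline{P_i}$ contains two of these points. By local finiteness, they have disjoint neighborhoods $E_n\subset E'$ such that no $\overline{P_i}$ meets two of them. Choose $F^n\in C_c^\infty(A^{-1}\cdot E_n)$ with $\|F^n\|_{L^2}=1$. These functions have disjoint supports in $h\cdot B\cap\Omega$. The hypothesis and \eqref{eqn:cell} yield
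\[
N|\det h|^\alpha\asymp\sum_n\|F^n_A\|=\Bigl\|\sum_nF^n_A\Bigr\|\asymp\Bigl\|\sum_nF^n\Bigr\|\asymp\sqrt N\,|\det h|^\alpha .
\]
Hence $N$ is bounded by a constant.

Now choose such points with $N$ maximal. Then $E'$ is covered by those $\overline{P_i}$ that contain some $\zeta_n$. By bounded multiplicity, their number is at most a constant $\nu$. Their union is closed, so it contains $E$. In particular $E\subset\calO$. Since $h$ was arbitrary, $A\cdot\calO\subset\calO$.

Next let $k=g^{-1}Ah\in K_A$ with $g,h\in H$, so that $g\cdot\xi\in E$. The connected set $E$ is covered by at most $\nu$ closed sets $\overline{P_i}$. Hence each of its points can be reached from $g\cdot\xi$ in at most $\nu$ steps, each joining two points of the same $\overline{P_i}$. If $g_1\cdot\xi,\,g_2\cdot\xi\in\overline{P_i}$ with $g_1,g_2\in H$, then $g_1^{-1}g_2\in U^{-1}U$. Therefore
\[
k\cdot B=g^{-1}\cdot E\subset(U^{-1}U)^\nu\cdot\xi ,
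\]
and $K_A\cdot B$ is bounded.

The hypothesis also holds for $A^{-1}$, with $A\cdot\Omega$ in place of $\Omega$. So $A^{-1}\cdot\calO\subset\calO$, and $K_A^{-1}\cdot B$ is bounded as well.
\end{proof}

Conversely, \eqref{eqn:K} implies all the norm equivalences at once.

\begin{lemma}\label{lem:suff}
Assume \eqref{eqn:K}, and let $\calP$ be an induced covering. For $0<p,q\le\infty$ and every $A^{-T}$-invariant weight $v$, one has $\|F_A\|_{p,q,v}\asymp\|F\|_{p,q,v}$ for $F\in L^2(\R^d)$. All weights $v_i=|\det h_i|^\alpha$, $\alpha\in\R$, are $A^{-T}$-invariant.
\end{lemma}

\begin{proof}
Write $i\sim j$ if $P_i\cap A\cdot P_j\ne\emptyset$. In that case $h_iu\cdot\xi=Ah_ju'\cdot\xi$ for some $u,u'\in U$, and so
\[
h_i^{-1}Ah_j\in K:=U\,\overline{K_A}\,U^{-1}.
\]
The set $K$ is compact in $\GL$. Taking determinants proves the last assertion. Moreover, $i\sim j$ and $i\sim j'$ imply $h_j^{-1}h_{j'}\in K^{-1}K\cap H$, while $i\sim j$ and $i'\sim j$ imply $h_i^{-1}h_{i'}\in KK^{-1}\cap H$. By Lemma~\ref{lem:count}(i), each index is related to boundedly many others, on either side.

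As $A\cdot\calO=\calO$, we have $\theta_iF_A=\sum_{j:\,i\sim j}\theta_i(\theta_jF)_A$. Each $(\theta_jF)_A$ in this sum vanishes outside $h_iK\cdot\overline Q$. Lemma~\ref{lem:mult}(ii), together with \eqref{eqn:bapu} and \eqref{eqn:scaling}, gives
\[
v_i[\theta_iF_A]_p\lesssim\sum_{j:\,i\sim j}v_j[\theta_jF]_p .
\]
Taking $\ell^q$ quasi-norms yields $\|F_A\|_{p,q,v}\lesssim\|F\|_{p,q,v}$. The same argument for $A^{-1}$ gives the reverse inequality.
\end{proof}

It remains to fix the metric terminology. Let $W\subset H_0$ be an open, symmetric, relatively compact unit neighborhood. The left-invariant \emph{word metric} on $H$ is
\[
d_W(h,h')=\inf\{n\ge0:h^{-1}h'\in W^n\}\in[0,\infty].
\]
The open sets $W^n$, $n\ge1$, increase to $H_0$, so each compact subset of $H_0$ lies in one of them. A map $\varphi:H\to H$ is a \emph{quasi-isometry} if, for some $c\ge1$, every point is within distance $c$ of $\varphi(H)$, and
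\[
c^{-1}d_W(h,h')-c\le d_W(\varphi(h),\varphi(h'))\le c\,d_W(h,h')+c\qquad(h,h'\in H).
\]

\begin{theorem}[cf.\ {\cite[Theorem 2.28]{FR}}]\label{thm:main}
Let $H$ be admissible with open dual orbit $\calO=H\cdot\xi$, and let $A\in\GL$. Each of the following statements is equivalent to \eqref{eqn:K}:
\begin{enumerate}
\item[(a)] $A\in\calS_{Co_H}$.
\item[(b)] The groups $H$ and $AHA^{-1}$ are coorbit equivalent.
\item[(c)] $A^{-T}\in\calS_\calP$ for every (equivalently, for some) covering $\calP$ induced by $H$.
\end{enumerate}
Suppose in addition that $H_\xi\subset H_0$. Let $W\subset H_0$ be any open, symmetric, relatively compact unit neighborhood, and $\sigma:\calO\to H$ any right inverse of $p_\xi$. Then these statements are also equivalent to
\begin{enumerate}
\item[(d)] $A^{-T}\calO=\calO$, and $\varphi_A(h)=\sigma(A^{-T}h^{-T}\xi)$ defines a quasi-isometry of $(H,d_W)$.
\end{enumerate}
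\end{theorem}

\begin{proof}
\underline{Proof of (a) $\Leftrightarrow$ (K):} By Lemma~\ref{lem:ident} and \eqref{eqn:scaling}, statement (a) says that $\|F_A\|_{p,q,v}\asymp\|F\|_{p,q,v}$ on $L^2(\R^d)$ for all $p,q$, with $v_i=|\det h_i|^{1/2-1/q}$. Lemmas~\ref{lem:nec} and~\ref{lem:suff} give the two implications.

\underline{Proof of (c) $\Leftrightarrow$ (K):} If $A^{-T}\in\calS_\calP$ for some $\calP$, apply Lemma~\ref{lem:nec} with $\alpha=0$ and $\Omega=\calO\cap A\cdot\calO$. Lemma~\ref{lem:suff} gives the converse for every $\calP$.

\underline{Proof of (a) $\Leftrightarrow$ (b):} The group $H'=AHA^{-1}$ is admissible with orbit $A\cdot\calO$, and $\psi'=\psi\circ A^{-1}$ is a wavelet for it. Substitution gives
\[
W_{\psi'}(f\circ A^{-1})(Ax,AhA^{-1})=|\det A|\,W_\psi f(x,h).
\]
Transporting $\calV$ by the isomorphism $(x,h)\mapsto(Ax,AhA^{-1})$, we obtain
\[
\|f\circ A^{-1}\|_{Co(L^{p,q}(\R^d\rtimes H'))}\asymp\|f\|_{Co(L^{p,q}(\R^d\rtimes H))}.
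\]
Since $f\mapsto f\circ A^{-1}$ is a bijection of $L^2(\R^d)$, the equivalence follows.

\underline{Proof of (K) $\Rightarrow$ (d):} For $h\in H$, the matrix $k_h=\varphi_A(h)^{-1}Ah$ lies in $K_A$, and
\begin{equation}\label{eqn:cocycle}
\varphi_A(h)^{-1}\varphi_A(h')=k_h\,h^{-1}h'\,k_{h'}^{-1}.
\end{equation}
The $H_0$-orbits in $\calO$ are open and connected, so they are the components of $\calO$. Since $H_0$ is normal and contains $H_\xi$, the points $h\cdot\xi$ and $h'\cdot\xi$ lie in the same component if and only if $h^{-1}h'\in H_0$. The map $A^{-T}$ permutes the components. So for $h^{-1}h'\in W$, the element \eqref{eqn:cocycle} lies in the relatively compact set $H_0\cap K_AWK_A^{-1}$. Choose $n\geq1$ such that $W^n$ contains this set, its analogue for $A^{-1}$, and $H_\xi$.

By the triangle inequality, $\varphi_A$ and $\varphi_{A^{-1}}$ are $n$-Lipschitz for $d_W$. Their compositions, in either order, send each $h$ into $hH_\xi\subset hW^n$. Thus every point is within distance $n$ of $\varphi_A(H)$, and
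\[
d_W(h,h')\le n\,d_W(\varphi_A(h),\varphi_A(h'))+2n .
\]

\underline{Proof of (d) $\Rightarrow$ (K):} Let $k=g^{-1}Ah\in K_A$ with $g,h\in H$, and suppose that $u,u'\in H$ satisfy $ku\cdot\xi=u'\cdot\xi$. Then $\varphi_A(h)\in gH_\xi$ and $\varphi_A(hu)\in gu'H_\xi$. As $H_\xi$ is a compact subset of $H_0$, the distance $d_W(\varphi_A(h),\varphi_A(hu))$ equals $d_W(I_d,u')$ up to a bounded additive error. Also $d_W(h,hu)=d_W(I_d,u)$. Hence (d) provides $n$, independent of $k,u,u'$, such that
\[
u\in W\Rightarrow u'\in W^n,\qquad u'\in W\Rightarrow u\in W^n .
\]
Since $k\cdot\calO=\calO$, either of $u,u'$ may be prescribed. So both $k$ and $k^{-1}$ map the open set $W\cdot\xi$ into the bounded set $W^n\cdot\xi$, which proves \eqref{eqn:K}.
\end{proof}

\section{Applying the criterion: Examples}\label{sect:examples}

\subsection*{Shearlet dilation groups}

We use the following description of a generalized shearlet dilation group; see \cite{ADDDF}, in particular Lemmas 5 and 6. It is an admissible group $H=DS\cup(-DS)$ with orbit $\calO=\R^*\times\R^{d-1}$. Here $D=\exp(\R Y)$ with $Y=\mathrm{diag}(\lambda_1,\dots,\lambda_d)$. The subgroup $S$ consists of the matrices $s(t)=I_d+X(t)$, where $X(t)$ is strictly upper triangular, depends linearly on the row vector $t\in\R^{d-1}$, and has first row $(0,t)$.

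The next result is \cite[Corollary 4.9]{FR}. The idea of using that bounded polynomials are constant is taken from there.

\begin{corollary}\label{cor:shearlet}
For a generalized shearlet dilation group $H$, the set $\calS_{Co_H}$ is the normalizer of $H$ in $\GL$.
\end{corollary}

\begin{proof}
Elements of the normalizer satisfy Theorem~\ref{thm:main}(b). Conversely, assume \eqref{eqn:K} with $\xi=e_1$. Then $K_A$ consists of the elements of $HAH$ with first row $e_1^T$, and it is nonempty. Both \eqref{eqn:K} and membership in the normalizer depend only on $HAH$, so we may assume $A\in K_A$. Since $A^T$ also preserves $\R^d\setminus\calO=e_1^\perp$, we have $A=\mathrm{diag}(1,A')$ for an invertible block $A'$. Comparing first rows shows that
\[
s(t)\,A\,s(tA')^{-1}\in K_A,\qquad \exp(-\tau Y)\,A\exp(\tau Y)\in K_A\qquad(t\in\R^{d-1},\ \tau\in\R).
\]
The first expression is a polynomial in $t$, because $X(tA')$ is nilpotent. Being bounded, it is constantly equal to $A$, so $A$ normalizes $S$. The second has entries $e^{\tau(\lambda_j-\lambda_i)}A_{ij}$. Their boundedness forces $A_{ij}=0$ whenever $\lambda_i\ne\lambda_j$, so $A$ commutes with $D$.
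\end{proof}

\subsection*{Word metrics require relatively compact neighborhoods}

Consider the shearlet dilation group with $d=3$ and $\lambda_1=1$, $\lambda_2\ne\lambda_3$, for which $X(t)$ vanishes outside its first row. Its stabilizers are trivial. Let $A$ interchange the last two coordinates. Then $A\in K_A$ does not commute with $D$, so $A\notin\calS_{Co_H}$ by the preceding proof. However, $A\cdot\calO=\calO$, and $\varphi_A$ is a bijection preserving each of the two components of $H$. It is therefore an isometry for $d_W$ with $W=H_0$. Thus (d) $\Rightarrow$ (a) fails for this choice of $W$.

\subsection*{Compatibility with a covering requires invariant weights}

Let $d=1$, $H=\R^*$ and $A=-1$, so that $K_A=\{1\}$ and $A\in\calS_{Co_H}$. On the induced covering $P_{\pm,j}=\pm2^j(\frac12,2)$, $j\in\mathbb Z$, the weight $v_{+,j}=2^j$, $v_{-,j}=1$ is moderate. For $F$ supported in $P_{+,j}$, we have
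\[
\|F\|_{2,2,v}\asymp2^j\|F\|_{L^2},\qquad\|F_A\|_{2,2,v}\asymp\|F\|_{L^2}.
\]
Thus (a) $\Rightarrow$ (c) fails if Definition~\ref{defn:SP} ranges over all moderate weights. Our proof of (c) $\Rightarrow$ (a) uses only the constant weight, so it applies under either definition.

In fact, no further weight can be admitted, for any $H$. Let $T\calO=\calO$, and let $v$ be a moderate weight with $\|F\circ T^{-1}\|_{2,2,v}\asymp\|F\|_{2,2,v}$ on $C_c^\infty(\calO)$. Suppose that $\zeta\in P_j$ and $T\zeta\in P_i$. Some $\theta_l$ is nonzero at $\zeta$, and then $P_l$ is a neighborhood of $\zeta$. Moderateness therefore gives $\|F\|_{2,2,v}\asymp v_j\|F\|_{L^2}$ for $F$ supported sufficiently close to $\zeta$. Likewise $\|F\circ T^{-1}\|_{2,2,v}\asymp v_i\|F\|_{L^2}$, with uniform constants. Hence $v_i\asymp v_j$, so $v$ is $T$-invariant.

\end{document}
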